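# Dark photon signals from failed supernovae: vanishing stars and the neutrino afterglow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark photons with masses of a few hundred MeV are produced in collapsing stellar cores and can decay inside the star. The leading limit on such decays comes from low-energy supernovae. We show that collapses which form a black hole without exploding are sensitive to much smaller couplings, because their cores are hotter and their envelopes receive far less energy. We derive closed-form lower bounds on the energy deposited in the envelope and on the number of neutrinos arriving after the black hole forms. If the vanished star M31-2014-DS1 or N6946-BH1 was a failed supernova, our reference core model excludes a squared kinetic mixing $2\times10^{-24}<U^2<6\times10^{-22}$ at a mass of 250 MeV. The excluded region extends to 400 MeV, and its lower edge lies 500–800 times below the low-energy supernova limit in $U^2$. A factor of 40 remains at 250 MeV even if the core was no hotter than in a low-energy supernova. For a Galactic failed supernova at 10 kpc, Hyper-Kamiokande could detect the delayed neutrinos down to $U^2\simeq2\times10^{-22}$.

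## I. Introduction

A collapsing stellar core stays at temperatures of tens of MeV for seconds and is therefore an intense source of feebly interacting particles. The classic constraint uses the energy that these particles remove from the core [1, 2]. If they decay inside the star, a stronger constraint follows from the energy that they return to it [3]. The most restrictive version uses low-energy supernovae (LESNe), whose explosion energies are about $10^{50}$ erg [4].

We consider the dark photon (DP) of mass $m$ [5],

$$
\mathcal L=\mathcal L_{\rm SM}-\frac14F'_{\mu\nu}F'^{\mu\nu}+\frac{m^2}{2}A'_\mu A'^\mu-\frac U2F^{\mu\nu}F'_{\mu\nu}. \tag{1}
$$

It couples to the electromagnetic current with strength $Ue$. The mixing $U$ is often denoted $\varepsilon$.

Syvolap and Ruchayskiy [6] pointed out that DPs with $m>2m_\mu$ produce neutrinos through muon and pion decays. They projected a sensitivity to $U^2\sim10^{-21}$–$10^{-16}$ for a Galactic supernova, with a small extension towards $10^{-22}$ near 250 MeV. LESN limits on DPs have since been derived in Refs. [7–9]. Li, Liu, Lu and Ye [9] showed that lepton coalescence dominates the production of heavy DPs and extends these limits to 550 MeV. As we will see, their limit covers nearly all of the projected region. Other supernova probes require the DP to leave the star before it decays [7, 10].

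Here we turn to *failed* supernovae, in which the core accretes until it becomes a black hole. We use two of their properties. First, the envelope is disturbed only weakly [11], and the two known candidates [12, 13] show no sign of an energy injection above $10^{48}$ erg. Second, the thermal neutrino signal ends abruptly [14], while DPs that have already left the core continue to decay.

The calorimetric argument [3, 4], coalescence production [9], the muon decay chain [6] and the delay of decay neutrinos [15] are known. To our knowledge, the limit from vanishing stars and the neutrino afterglow of black hole formation are new. All numbers below follow from the displayed formulas, and no simulation was performed.

The paper is organized as follows.

- Section II gives the flux of DPs leaving the core.
- Section III collects the decay widths.
- Section IV bounds the energy deposited in the envelope.
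- Section V derives the neutrino afterglow and its background.
- Section VI presents the results, summarized in Tables III and IV.
- Section VII discusses their limitations.

## II. Dark photons in the core of a failed supernova

We keep only the processes $e^+e^-\to A'$ and $\mu^+\mu^-\to A'$. They involve no nuclear matrix elements, and all other channels add to the flux. The production rate per unit proper volume and proper time is (Appendix A)

$$
\frac{d\dot n}{d\omega}=\sum_{l=e,\mu}\frac{3m\Gamma_l}{2\pi^2}\,\frac{\sqrt{\omega^2-m^2}}{e^{\omega/T}-1}\,B_l . \tag{2}
$$

Here $\omega$ is the local DP energy, $\Gamma_l$ is the vacuum width into $l^+l^-$, and $B_l$ is a Pauli factor. It ranges from about 0.6 to 0.9 for $m\ge250$ MeV, and we use $B_l=B=0.6$ for our signals.

As in Ref. [6], we describe the source by a single zone of temperature $T$ and proper volume $V$, emitting for a time $t_e$. We include gravity through the lapse $a=\sqrt{-g_{tt}}$. A DP has energy $E=a\omega$ at infinity and escapes if $E>m$ (Appendix B). Reabsorption is negligible, since the mean free paths of interest exceed $10^8$ cm.

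Time dilation multiplies the rate by $a$. With $\Theta=aT$ and $\Gamma_{\rm lep}=\Gamma_e+\Gamma_\mu$, the escaping flux obeys

$$
\frac{d\dot N}{dE}\ge\frac{3m\Gamma_{\rm lep}BV}{2\pi^2a}\sqrt{E^2-a^2m^2}\;e^{-E/\Theta},\qquad E>m. \tag{3}
$$

Write $E=m+\Theta x$. The square root has slope at least one in $E$, so it is at least $m\sqrt{1-a^2}+\Theta x$. For two non-decreasing functions, the mean of the product is at least the product of the means (Chebyshev's inequality). Applying this with the weight $e^{-x}$ gives, for any non-negative and non-decreasing $\phi(E)$,

$$
\int\phi\,d\dot N\ge\Gamma_{\rm lep}N_0\int_0^\infty dx\,e^{-x}\phi(m+\Theta x), \tag{4}
$$

$$
N_0=\frac{3BVmT}{2\pi^2}\left(m\sqrt{1-a^2}+\Theta\right)e^{-m/\Theta}. \tag{5}
$$

The number $N_0$ does not depend on $U$.

We use the three models of Table I. All have $V=6\times10^{18}\,{\rm cm^3}$, the volume of $0.9\,M_\odot$ at a density of $3\times10^{14}\,{\rm g/cm^3}$.

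**Table I.** Core models.

| Model | $T$ [MeV] | $a$ | $\Theta$ [MeV] | $t_e$ [s] |
|---|---|---|---|---|
| cold | 40 | 0.8 | 32 | 3 |
| slow | 60 | 2/3 | 40 | 3 |
| fast | 80 | 0.6 | 48 | 0.5 |

The *cold* model represents an LESN. We check in Section VI that it reproduces the endpoint of the limit of Ref. [9].

The *slow* model represents black hole formation after several seconds of accretion, and is our reference for the observed candidates. A peak temperature near 60 MeV is reached even in simulations of heavy proto-neutron stars that survive [16].

The *fast* model represents rapid accretion. For a $40\,M_\odot$ progenitor, Ref. [17] finds peak temperatures of 51 and 85 MeV at 0.5 s after bounce, depending on the equation of state. Temperatures of order 100 MeV are reached before collapse [18].

## III. Dark photon decays

The partial widths are

$$
\Gamma_l=\frac{\alpha U^2m}{3}\,\beta_l\left(1+\frac{2m_l^2}{m^2}\right),\qquad
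\Gamma_\pi=\frac{\alpha U^2m}{12}\,\beta_\pi^3|F_\pi|^2, \tag{6}
$$

with $\beta_i=(1-4m_i^2/m^2)^{1/2}$. Well below the $\rho$ resonance we use $F_\pi=[1-m^2/(720\,{\rm MeV})^2]^{-1}$. This gives a pion branching ratio of 3.8% at 340 MeV, compared with 3.7% in Ref. [6].

Let $\Gamma$ be the total width and $b_i=\Gamma_i/\Gamma$. On average, electrons and positrons receive at least a third of the energy of a decaying muon and a quarter of that of a decaying pion. The fractions are larger if the parent slows down first. We therefore take the deposited fraction of the DP energy to be

$$
f=b_e+\tfrac13b_\mu+\tfrac14b_\pi . \tag{7}
$$

**Table II.** Decay parameters, and $N_0$ in units of $10^{52}$.

| $m$ [MeV] | $\Gamma/U^2$ [$10^{21}\,{\rm s^{-1}}$] | $b_\mu$ | $b_{\rm lep}$ | $f$ | $N_0$, cold | $N_0$, slow | $N_0$, fast |
|---|---|---|---|---|---|---|---|
| 250 | 1.59 | 0.420 | 1 | 0.72 | 5.24 | 46.7 | 193 |
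| 300 | 2.11 | 0.465 | 0.991 | 0.68 | 1.54 | 18.7 | 95.0 |
| 350 | 2.63 | 0.463 | 0.954 | 0.66 | 0.429 | 7.13 | 44.5 |
| 400 | 3.19 | 0.448 | 0.911 | 0.63 | 0.115 | 2.62 | 20.2 |

## IV. Decay products inside the envelope

### A. Deposited energy

Energy released deep inside a failed supernova may be swallowed by the black hole. We count only decays beyond $r_1=10^{11}$ cm, roughly the outer edge of the helium core of a supergiant.

A DP with $u=\sqrt{E^2-m^2}/m$ reaches $r_1$ with probability $\exp(-\Gamma r_1/cu)$. The motion near the core adds less than a millisecond of proper time and can be ignored. The envelope has a column density above $10^4\,{\rm g/cm^2}$, so it stops the charged decay products.

We apply Eq. (4) to the increasing function $\phi=E\exp(-\Gamma r_1/cu)$ and use $u\ge\sqrt{2\Theta x/m}$. Dropping the slow particles with $x<1/4$ gives

$$
E_{\rm env}\ge f\,t_e\Gamma_{\rm lep}N_0\int_{1/4}^\infty dx\,e^{-x}(m+\Theta x)\exp\left(-\frac{\Gamma r_1}{c}\sqrt{\frac{m}{2\Theta x}}\right). \tag{8}
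$$

On this range the weight $e^{-x}$ integrates to $e^{-1/4}$, and its normalized moments are

$$
\langle x\rangle=\tfrac54,\qquad\langle x^{-1/2}\rangle=\sqrt\pi\,e^{1/4}\,{\rm erfc}(\tfrac12)=1.091 .
$$

Chebyshev's inequality separates the two increasing factors in the integrand. Jensen's inequality then moves the average into the exponent. The result is

$$
\boxed{E_{\rm env}\ge W\,\Gamma\,e^{-\Gamma/\Gamma_1}} \tag{9}
$$

with the coupling-independent constants

$$
W=e^{-1/4}f\,b_{\rm lep}N_0t_e\left(m+\tfrac54\Theta\right),\qquad
\Gamma_1=1.296\,\frac c{r_1}\sqrt{\frac\Theta m}. \tag{10}
$$

Equation (9) includes decays beyond the stellar surface, $R\simeq3.6\times10^{13}$ cm. In the region that we exclude, $\Gamma R/c>3.2$. These decays then carry at most about 2% of the energy, and we neglect the correction.

### B. Observational limit

M31-2014-DS1 was a supergiant that faded by a factor of more than $10^4$ in optical light without a supernova [12]. Its progenitor model has a final mass $M\simeq5\,M_\odot$, of which $M_{\rm env}\simeq0.28\,M_\odot$ is the hydrogen envelope. De et al. [12] injected $10^{45}$–$10^{49}$ erg into this envelope. They found that the years-long fading, powered by fallback, is best described by $10^{47}$–$10^{48}$ erg, with at most about $0.1\,M_\odot$ ejected. We adopt

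$$
E_{\rm env}<E_*=10^{48}\ {\rm erg}. \tag{11}
$$

This is an observational input. Three estimates support applying it to DP heating.

1. *The envelope would be lost.* For a density profile no steeper than $r^{-5/2}$, the gravitational energy of the envelope beyond $r_1$ is at most $GMM_{\rm env}/\sqrt{r_1R}\simeq2\times10^{47}$ erg. A deposit of $E_*$ would eject it at about 500 km/s, nine times the surface escape speed, leaving little to fall back.

2. *The heated gas is not accreted.* The least favourable case is deposition between $r_1$ and $L=2r_1$, where the $r^{-5/2}$ profile has $0.006\,M_\odot$. The sound speed of this radiation-dominated gas is then $c_s\simeq1.9\times10^8$ cm/s. Bondi accretion during the expansion time $L/c_s$ removes a fraction $2.1\,(GM/c_s^2L)^2\simeq2\%$.

3. *The second candidate gives the same limit.* N6946-BH1 had an outburst of about $10^6L_\odot$ [13] and an inferred envelope of $0.6\,M_\odot$ [12]. The plateau luminosity scales as [19]
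$$
1.85\times10^{42}\,{\rm erg/s}\,\left(\frac{E}{10^{51}\,{\rm erg}}\right)^{5/6}\left(\frac{M_{\rm env}}{10M_\odot}\right)^{-1/2}\left(\frac{R}{500R_\odot}\right)^{2/3}.
$$
For $E=E_*$ and $R=500R_\odot$ this is $6\times10^6L_\odot$, well above the observed value.

## V. Neutrinos from dark photon decays

### A. Spectra and propagation

Muons lose about $2\,{\rm MeV\,cm^2/g}$ and have $c\tau_\mu=660$ m. They therefore stop before decaying wherever $\rho\gg10^{-3}\,{\rm g/cm^3}$, which includes the helium core. We treat all muons as stopped and omit the pions. Muons decaying in flight would give harder neutrinos, with $\langle E_\nu^2\rangle$ in the DP frame larger by $(m^2/m_\mu^2-1)/3\ge1.5$.

With $y=2E_\nu/m_\mu\le1$, the spectra are $12y^2(1-y)$ for $\bar\nu_e$ from $\mu^-$ and $2y^2(3-2y)$ for $\bar\nu_\mu$ from $\mu^+$. Their second moments are $2/5$ and $8/15$. The inverse beta decay cross-section at these energies is $\sigma\simeq6.3\times10^{-44}(E_\nu/{\rm MeV})^2\,{\rm cm^2}$ [20]. The spectral averages are

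$$
\sigma_\mu=9.4\times10^{-41}\,{\rm cm^2},\qquad\sigma_e=\tfrac34\sigma_\mu .
$$

Let $P$ be the $\bar\nu_e$ survival probability. In the approximation of $\mu$–$\tau$ symmetric mixing, $\bar\nu_\mu$ converts to $\bar\nu_e$ with probability $(1-P)/2$. Let $d$ be the fraction of negative muons that decay before nuclear capture. It is close to 1 in helium, 0.92 in carbon and 0.82 in oxygen [21]. For $d\ge2/3$, the cross-section per muon pair satisfies

$$
Pd\,\sigma_e+\tfrac12(1-P)\,\sigma_\mu\ge\tfrac12\sigma_\mu \tag{12}
$$

for every $P$. This covers both mass orderings, with or without matter effects.

For $1.25\times10^{34}$ protons (187 kton of water in Hyper-Kamiokande), full efficiency and a distance $D$, each muon pair thus yields at least

$$
Y=4.9\times10^{-53}\,(10\,{\rm kpc}/D)^2 \tag{13}
$$

events.

### B. Successful explosions

At the LESN limit, a cold core produces $b_\mu\times10^{50}\,{\rm erg}/[f(m+\Theta)]\lesssim1.3\times10^{53}$ muon pairs. They give fewer than ten events at 10 kpc, all below $m_\mu/2=52.8$ MeV.

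Consider for comparison the thermal $\bar\nu_e$ spectrum used in Ref. [6], with total energy $5\times10^{52}$ erg, mean energy 12.69 MeV and pinching parameter 2.78. With the same cross-section it gives $3.3\times10^4$ events, distributed as $E_\nu^{4.78}e^{-E_\nu/3.36\,{\rm MeV}}$. A fraction $2.4\times10^{-3}$, or about 80 events, lies above 50 MeV. An energy cut therefore cannot isolate the stopped-muon signal at allowed couplings. In a failed supernova, a time cut can.

### C. The afterglow

Let the thermal signal end at time zero, with DP emission during $-t_e<t<0$. Consider a DP of rapidity $\eta$ moving at an angle $\theta$ to the line of sight. If it decays after a proper time $\tau$, its neutrinos are delayed by $w\tau$, where $w=\cosh\eta-\sinh\eta\cos\theta$.

Stopped muons radiate isotropically, so $\cos\theta$ is uniformly distributed among the detected events. Hence $\langle1/w\rangle=\eta/\sinh\eta\le1$. By Jensen's inequality, the probability of a delay longer than $s$ is

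$$
\left\langle e^{-\Gamma s/w}\right\rangle\ge e^{-\Gamma s\langle1/w\rangle}\ge e^{-\Gamma s} \tag{14}
$$

at every DP energy. A DP emitted at time $t$ contributes after a time $t_0$ if its delay exceeds $t_0-t$. Integrating over $t$ and using Eq. (4) with $\phi=1$, we obtain the number of events after $t_0$:

$$
\boxed{S\ge S_0\,e^{-\Gamma t_0}\left(1-e^{-\Gamma t_e}\right),\qquad S_0=Y\,b_\mu b_{\rm lep}N_0 .} \tag{15}
$$

The normalization $S_0$ is independent of $U$, because faster production is balanced by faster decay.

### D. Background

Atmospheric neutrinos are negligible in a window of a minute. The relevant background is the *echo*: thermal neutrinos delayed by coherent scattering in the star [22]. Appendix C shows that, for any spherical density profile,

$$
N_{\rm echo}(t>t_0)\le\frac{9\,\mathcal R\,\kappa M_{\rm out}}{256\pi c^2t_0}. \tag{16}
$$

Here $\mathcal R$ is the largest direct event rate, $\kappa$ is the event-averaged opacity, and $M_{\rm out}$ is the scattering mass beyond the radius $ct_0/2$.

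We choose $t_0=0.3$ s. We take $\mathcal R=1.5\times10^5\,{\rm s^{-1}}$ at 10 kpc, corresponding to a $\bar\nu_e$ luminosity of about $1.3\times10^{53}$ erg/s at a mean energy of 22 MeV. For $5\,M_\odot$ of oxygen and 40 MeV neutrinos, $\kappa=1.6\times10^{-17}\,{\rm cm^2/g}$ and $N_{\rm echo}\le1.0$.

We do not subtract this background. One observed event excludes $S>4.7$ at 95% CL. At 5 kpc the echo is four times larger, and four observed events exclude $S>9.2$.

## VI. Results

**The existing limit.** To compare on equal terms, we evaluate the LESN condition

$$
f\,t_e\Gamma_{\rm lep}N_0(m+\Theta)<10^{50}\ {\rm erg} \tag{17}
$$

in the cold model. Here we set $B=0.9$, which favours the existing limit.

The region excluded in Ref. [9] ends at $m\simeq550$ MeV and $U\simeq10^{-9}$. At that point, keeping only leptonic decays as they do, the left side of Eq. (17) is $2.2\times10^{50}$ erg. At the tip of an excluded region, reabsorption costs a factor of about $e$, leaving $0.8\times10^{50}$ erg. The cold model thus reproduces their endpoint. The lower edge that it implies is listed in Table III and confirms that LESNe cover nearly all of the region projected in Ref. [6].

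**Vanishing stars.** Equations (9) and (11) exclude all widths for which

$$
z\,e^{-z}>\frac{E_*}{W\Gamma_1},\qquad z=\Gamma/\Gamma_1 . \tag{18}
$$

This interval is non-empty when $W\Gamma_1>eE_*$. Table III gives our main result.

**Table III.** Couplings excluded by vanishing stars in the slow model. The last column is the ratio of the LESN lower edge, Eq. (17), to ours.

| $m$ [MeV] | $W$ [$10^{49}$ erg s] | $\Gamma_1$ [s$^{-1}$] | Excluded $U^2$ | LESN edge | Ratio |
|---|---|---|---|---|---|
| 250 | 37.8 | 0.155 | $1.7\times10^{-24}$ – $5.7\times10^{-22}$ | $8.2\times10^{-22}$ | 480 |
| 300 | 16.6 | 0.142 | $3.0\times10^{-24}$ – $3.2\times10^{-22}$ | $1.9\times10^{-21}$ | 640 |
| 350 | 6.70 | 0.131 | $6.5\times10^{-24}$ – $1.7\times10^{-22}$ | $5.1\times10^{-21}$ | 790 |
| 400 | 2.56 | 0.123 | $2.1\times10^{-23}$ – $6.3\times10^{-23}$ | $1.5\times10^{-20}$ | 710 |

In this region the DPs that we count remove less than $10^{51}$ erg from the core, under 1% of its neutrino losses. Their effect on the core temperature is negligible.

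The result depends on the inputs as follows.

- The fast model changes $W$ by about 30% or less over the table.
- A core that keeps accreting is expected to be at least as hot as that of an LESN. The cold model with $B=0.6$ gives $W=4.1\times10^{49}$ erg s and $\Gamma_1=0.139\,{\rm s^{-1}}$ at 250 MeV. It excludes $1.9\times10^{-23}<U^2<2.4\times10^{-22}$, reaching 40 times below the LESN edge. This region closes at 280 MeV.
- Relaxing $E_*$ to $10^{49}$ erg in the slow model leaves $2.0\times10^{-23}<U^2<2.7\times10^{-22}$ excluded at 250 MeV. This region closes at 290 MeV.
- The largest excluded mass depends on the envelope only through $E_*r_1$. It falls by about 50 MeV for each factor of $e$ in this product.

**The afterglow.** Table IV follows from Eq. (15). At 10 kpc the sensitivity reaches 5–7 times below the LESN edge in $U^2$. Up to about 300 MeV it covers the gap between that edge and the region of Table III. The sensitivity at this distance ends at 330 MeV in the fast model and at 270 MeV in the slow model.

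**Table IV.** Projected 95% CL sensitivity of Hyper-Kamiokande in the fast model.

| $m$ [MeV] | $S_0$ at 10 kpc | $U^2$, 10 kpc | $U^2$, 5 kpc |
|---|---|---|---|
| 250 | 39.7 | $1.7\times10^{-22}$ – $4.4\times10^{-21}$ | $8\times10^{-23}$ – $5.9\times10^{-21}$ |
| 300 | 21.5 | $2.9\times10^{-22}$ – $2.2\times10^{-21}$ | $1.2\times10^{-22}$ – $3.5\times10^{-21}$ |
| 350 | 9.6 | none | $2.6\times10^{-22}$ – $1.7\times10^{-21}$ |

**Other constraints.** Searches for decays outside the progenitor [7, 10] may overlap the lower part of Table III, especially once they include coalescence. They lose sensitivity in its upper part. For $\Gamma=0.1\,{\rm s^{-1}}$, only about $10^{-4}$ of the emitted energy reaches $3\times10^{12}$ cm, the radius of the SN 1987A progenitor.

For $m>2m_\pi$, pion injection during primordial nucleosynthesis also constrains part of our region [23]. That constraint assumes an early Universe hot enough to produce the DPs, whereas ours involves no cosmological assumption. We have not recomputed either set of contours. Neither mechanism is effective for $m<2m_\pi$ and $\Gamma\gtrsim0.1\,{\rm s^{-1}}$, which at 250 MeV includes the decade $6\times10^{-23}\lesssim U^2\lesssim6\times10^{-22}$.

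## VII. Conclusion and discussion

Failed supernovae probe DP decays inside stars at couplings well below those accessible in successful explosions. For masses of 250–400 MeV, existing observations reach $U^2\sim10^{-24}$–$10^{-23}$ in our reference model. This is nearly three orders of magnitude below the LESN limit and also below the projection of Ref. [6]. The gain is in coupling: we do not extend the 550 MeV mass reach of Ref. [9].

The limit is conditional on at least one candidate being a failed supernova. This interpretation is supported by Refs. [12, 13, 24] and disputed in Ref. [25]. Equations (9) and (15) are inequalities within the stated one-zone model, but the core parameters and Eq. (11) are astrophysical inputs. We therefore attach no confidence level to Table III. Simulations of the two progenitors would sharpen these inputs and could make use of the energy deposited inside $r_1$.

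The afterglow does not depend on the nature of these candidates. It requires a Galactic failed supernova, which is rarer than a successful one, and a clean end to the thermal signal. Continued emission from a disk or from fallback [26] would weaken the search. Both arguments apply to other feebly interacting particles with lifetimes from a fraction of a second to minutes and suitable decay products.

## Appendix A: Production rate

Coalescence and decay have the same matrix element. The polarization-averaged rate of filling a DP mode is therefore $(m/\omega)\Gamma_l\langle n_-n_+\rangle$, where $n_\mp=[e^{(E_\mp\mp\mu_l)/T}+1]^{-1}$ and the average is over the decay phase space.

An unpolarized DP decays isotropically. Each lepton energy is thus uniform between $E_{1,2}=(\omega\mp\beta_lp)/2$, where $p=\sqrt{\omega^2-m^2}$. Since $E_-+E_+=\omega$,

$$
n_-n_+=\frac{1-n_--n_+}{e^{\omega/T}-1}.
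$$

Multiplying by the density of modes, $3p\omega\,d\omega/2\pi^2$, gives Eq. (2) with

$$
B_l=\langle1-n_--n_+\rangle=1-\frac{T}{\beta_lp}\sum_\pm\ln\frac{1+e^{(\pm\mu_l-E_1)/T}}{1+e^{(\pm\mu_l-E_2)/T}}. \tag{A1}
$$

This agrees with the polarization sum of Eq. (3.12) in Ref. [9]. Plasma mixing corrections are of order $\omega_{\rm pl}^2/m^2\lesssim1\%$.

We take $\mu_e=\mu_\mu=150$ MeV. For electrons this corresponds to a baryon density of $0.2\,{\rm fm^{-3}}$ and an electron fraction of 0.2 at $T=60$ MeV. A smaller muon chemical potential would raise the rate.

In the slow model at the escape threshold, Eq. (A1) gives $B_e=0.60$ and $B_\mu=0.63$ for $m=250$ MeV, and $B_e=0.80$ for 400 MeV. The fast model gives $B_e=0.61$ at 250 MeV. At the typical energy $\omega=m/a+T$ and $m=250$ MeV, $B_e$ is 0.66 in the slow model and 0.59 in the cold model. The cold value rises to 0.91 at 550 MeV.

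## Appendix B: Escape from the core

In a static spherical metric, a particle with energy $E$ and angular momentum $J$ can be at radius $r$ only if

$$
J^2\le r^2\left(\frac{E^2}{a^2}-m^2\right)=E^2h(r)+(E^2-m^2)\,r^2,\qquad h=r^2(a^{-2}-1).
$$

Equality holds at turning points. If $h$ increases with $r$ and $E>m$, the right side increases. There is then no outer turning point, and the particle escapes whatever its initial direction.

The condition $h'>0$ is equivalent to $ra'/a<1-a^2$. Outside a core of mass $M_c$ it reduces to $r>4GM_c/c^2$, or 14 km for $2.3\,M_\odot$. We assume that it holds during the emission, as is appropriate for a hot, extended proto-neutron star. The final millisecond of collapse is a negligible fraction of $t_e$.

## Appendix C: Neutrino echo

The star is optically thin at the relevant radii, so single scattering suffices. A shell of mass $dM$ at radius $r$ scatters a fraction $\kappa\,dM/4\pi r^2$ of the neutrinos. The coherent cross-section on a nucleus with $N$ neutrons is $G_F^2N^2E_\nu^2/4\pi$.

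Scattering through an angle $\vartheta$ causes a delay $rq/c$, where $q=1-\cos\vartheta$ has probability density $(2-q)/2$ on $[0,2]$. A scattered neutrino arrives after $t_0$ only if it was emitted within the last $rq/c-t_0$ of the burst. With $\xi=ct_0/r$,

$$
N_{\rm echo}\le\mathcal R\int_{\xi<2}\frac{\kappa\,dM}{4\pi rc}\int_\xi^2dq\,\frac{(2-q)(q-\xi)}2
=\frac{\mathcal R}{4\pi c^2t_0}\int_{\xi<2}\kappa\,dM\,\frac{\xi(2-\xi)^3}{12}.
$$

The last factor has its maximum, $9/64$, at $\xi=1/2$. This gives Eq. (16).

Helium has a quarter of the opacity of oxygen. Hydrogen has an opacity similar to that of oxygen, but most of it lies at $\xi\lesssim10^{-3}$. It contributes negligibly and is left out of $M_{\rm out}$.
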